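\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\F}{\mathbb{F}_p}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\eps}{\varepsilon}

\title{Sparse Rational Reconstruction for Feynman Integrals\\
with About Two Probes per Term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The modular approach to Feynman integral reduction ends with the reconstruction of sparse
rational functions from their values, or probes. The balanced Zippel method for this task was
recently accelerated on GPUs, but its cost there remains quadratic in the number of terms $T$.
Even with fast arithmetic, the best known worst-case bounds for a function of degree $D$ are
of order $DT$, both for probes and for running time. We improve both bounds over large prime
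fields, under the usual assumptions of Ben-Or--Tiwari interpolation. Up to an additive term
independent of $T$, our algorithm needs $(2+\eps)T$ probes, or $(1+\eps)T$ if the monomials are
known, and its running time is quasi-linear in $T$. At least $T-1$ probes are necessary. With
other parameters, the same algorithm lowers the degree factor in the running time from $D$ to
$\sqrt D$.
\end{abstract}

\section*{Introduction}

Integration-by-parts relations \cite{CT} express Feynman integrals through a small set of master
integrals. The coefficients are rational functions of the kinematic invariants and of the
space-time dimension, and they may have millions of terms. They were traditionally found by
symbolic elimination \cite{Laporta}. In the modular approach \cite{vMS,Peraro} the linear system
is instead solved at many numerical points modulo a word-size prime, and the coefficients are
recovered from these probes. Two costs matter: the number of probes, each of which is a complete
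numerical reduction, and the time spent on the recovery.

The formulas of Newton and Thiele settle the case of one variable. A sparse polynomial with $T$
terms can be recovered one variable at a time by Zippel's method \cite{Zippel}, or from $2T$
probes by the method of Ben-Or and Tiwari \cite{BT}. For a rational function of degree $D$ in
$n$ variables one must also separate the numerator from the denominator. Kaltofen and Trager
\cite{KT} do this by interpolating on a line, which takes about $2D$ probes. The algorithms of
Kaltofen and Yang \cite{KY07}, Cuyt and Lee \cite{CL}, and van der Hoeven and Lecerf \cite{HL}
use $O(T)$ such lines and hence $O(DT)$ probes; see \cite{DP} for a recent analysis.
The program \texttt{FireFly} \cite{FireFly} saves many probes by removing finished coefficients
from the univariate systems, and Maier's method \cite{Maier} is close to optimal for dense
functions. We know of no worst-case bound better than $O(DT)$ for a polynomial-time algorithm in
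this model.

The program \texttt{FIRE} \cite{FIRE7} uses the balanced Zippel method of Smirnov and Zeng
\cite{SZ}, which takes $O(nDT)$ probes. Smirnov, Rozhnov and Voevodin \cite{SRV} moved its
quadratic parts to GPUs. On an example with 4.8 million monomials, which took over 20 hours on a
CPU, they obtained a speedup of 14.57. Classical fast algorithms \cite{KLa,BLS} make these parts
quasi-linear, and we claim no novelty for that. Neither change removes the factor $D$.

Our contribution is an algorithm that removes this factor from the number of probes, or
alternatively reduces it to $\sqrt D$ in the running time (Theorem~\ref{thm:main}). In the first
setting it uses $(2+\eps)T+O(nD^2/\eps)$ probes. A large rational function thus needs essentially
as many probes as the Ben-Or--Tiwari method spends on a polynomial of the same size. The idea is
to stop the balanced Zippel method as soon as its skeleton reaches a threshold of order $D/\eps$.
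The coefficients of this small skeleton are then sampled together, at about one probe each, and
they share the cost of a single normalizing line.

Several ingredients are borrowed. Normalization along a line is from \cite{KT}, balancing from
\cite{SZ}, and early termination and the removal of finished coefficients from
\cite{KLe,FireFly}. Keeping some variables symbolic in order to shorten the Ben-Or--Tiwari
sequences is used for gcds in \cite{HM}. What is new is the stopping rule, the procedure that
samples all unfinished coefficients within the stated time, and the resulting bounds. The results
are theoretical, and no implementation is reported.

Section~\ref{sec:zippel} fixes the problem and recalls the balanced Zippel method.
Section~\ref{sec:method} presents the new algorithm, and Section~\ref{sec:eval} proves its
correctness and its cost.

\section{Description of the Problem and of the Balanced Zippel Method}
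\label{sec:zippel}

Let $f=P/Q$, where $P,Q\in\F[x_1,\dots,x_n]$ are nonzero and coprime. A bound $D\ge1$ on their
total degrees is given. The number $T$ of terms of $P$ and $Q$ together is not given. A probe
returns $f(x)$ at a chosen point with $Q(x)\ne0$. We want $P$ and $Q$ up to a common constant
factor.

Products and powers of points are taken coordinatewise, and ``random'' means uniform and
independent in $\F^*$. We count operations in $\F$ and on integers of the same size, and $\Ot$
hides powers of $\log p$. We assume $p>\max(n,T,2D+1)$. By the Schwartz--Zippel lemma, a nonzero
polynomial of degree $d$ vanishes at a random point with probability at most $d/(p-1)$.

A \emph{power sum} with $s$ terms is a sequence
\begin{equation}\label{eq:ps}
 S_i=\sum_{l=1}^{s} w_l\,\nu_l^{\,i},\qquad i=0,1,\dots,
\end{equation}
with \emph{weights} $w_l$ and nonzero \emph{nodes} $\nu_l$. The values of a polynomial at the
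points $by^i$ form a power sum: a term $Cx^e$ has weight $Cb^e$ and node $y^e$. We use the
following standard results.
\begin{itemize}
\item[(F1)] Given the weights and nodes, $S_0,\dots,S_{I-1}$ can be computed in $\Ot(s+I)$
operations \cite{BLS}.
\item[(F2)] If the nodes are known and distinct, the weights can be computed from
$S_0,\dots,S_{s-1}$ in $\Ot(s)$ operations \cite{KLa}.
\item[(F3)] A shortest linear recurrence for $S_0,\dots,S_{2m}$ can be found in $\Ot(m)$
operations. If $s\le m$, the nodes are distinct and the weights are nonzero, its characteristic
polynomial is $\prod_l(X-\nu_l)$. Its roots can be found in expected $\Ot(s)$ operations
\cite{BT,GG}.
\item[(F4)] A reduced univariate fraction with both degrees at most $D$ can be computed from its
values at $2D+1$ distinct points in $\Ot(D)$ operations \cite{GG}.
\item[(F5)] A nonsingular system of size $r$ can be solved with an expected $\Ot(r)$
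matrix--vector products and $\Ot(r^2)$ further operations \cite{Wiedemann}.
\end{itemize}

Let $t_j$ be the number of terms of $P$ and $Q$ together, viewed as polynomials in
$x_1,\dots,x_j$. The corresponding monomials form the $j$-th \emph{skeleton}. Then
\[
 t_0=2,\qquad t_n=T,\qquad t_{j-1}\le t_j\le(D+1)\,t_{j-1}.
\]

We use the balanced Zippel method \cite{SZ} in the following form. Choose a random point $c$ and
scale $P$ and $Q$ so that $Q(c)=1$. One probe gives $P(c)$. Before stage $j$, the polynomials are
known with $x_j,\dots,x_n$ set to $c_j,\dots,c_n$. Choose random $\beta,\eta\in(\F^*)^{j-1}$ and
$\zeta\in\F^*$. For each $0\le a<t_{j-1}$, interpolate
\[
 z\longmapsto f(\beta\eta^a,z,c_{j+1},\dots,c_n)
\]
from $z=\zeta,2\zeta,\dots,(2D+1)\zeta$ by (F4). This gives $P$ and $Q$ on the line up to a
common factor. The known value $Q(\beta\eta^a,c_j,\dots,c_n)$ fixes that factor. As a function of
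$a$, the coefficient of each power of $z$ is a power sum whose nodes are the skeleton monomials
at $\eta$, so (F2) completes the stage. Stage $j$ takes $(2D+1)t_{j-1}$ probes and, with (F1),
(F2) and (F4), $\Ot(n)$ operations per probe.

The factor $D$ in this count is real. For $P=\prod_j(1+x_j)$ and $Q=\sum_jx_j^D$ with
$D\ge n\ge2$ we have $T=2^n+n$. In any order of the variables, the last stage uses at least
$2^{n-1}$ lines with more than $D$ probes on each.

To read exponents from nodes we make the usual assumption of Ben-Or--Tiwari interpolation over a
finite field.
\begin{itemize}
\item[(A)] A generator $\omega$ of $\F^*$ is given, together with bounds $D_j$ on the degrees of
$P$ and $Q$ in $x_j$ such that $\prod_j(D_j+1)\le p-1$.
\end{itemize}
Discrete logarithms to the base $\omega$ are counted separately. They are cheap when $p-1$ has
only small prime factors \cite{PH}. For example, $p=2^{64}-2^{32}+1$ has
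$p-1=2^{32}\cdot3\cdot5\cdot17\cdot257\cdot65537$, and it accommodates six variables of degree
$1000$ each. Proposition~\ref{prop:primes} removes assumption (A).

\section{The Proposed Reconstruction Method}
\label{sec:method}

\subsection{Basic operations with probes}

The first lemma collects two known facts about restrictions. Part (ii) is the construction
of~\cite{KT}.

\begin{lemma}\label{lem:restrict}
\textup{(i)} Keep $m$ variables free and give random values to the others. Let $s$ be the number
of terms of $P$ and $Q$ as polynomials in the free variables. Except with probability
$(sD+2mD^2)/(p-1)$, all $s$ coefficients stay nonzero and the restricted polynomials are coprime.

\textup{(ii)} Let $c$ and $x$ be independent random points. Except with probability $O(D^2/p)$,
the ratio $Q(x)/Q(c)$ is defined and nonzero, and it can be computed from $2D+1$ probes in
$\Ot(D)$ operations.
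\end{lemma}

\begin{proof}
(i) Each coefficient is a nonzero polynomial of degree at most $D$. If none vanishes, the degrees
in the free variables are preserved, so resultants in these variables commute with the
restriction. A common factor of the restrictions involves some free variable $x_j$ and makes the
restriction of $\operatorname{Res}_{x_j}(P,Q)$ vanish identically. This resultant is nonzero and
has degree at most $2D^2$. Apply the Schwartz--Zippel lemma to one of its nonzero coefficients,
for each free $x_j$.

(ii) Except with probability $2D/(p-1)$ we have $P(c)Q(c)\ne0$. Fix such a $c$. We first show
that $P(c+sw)$ and $Q(c+sw)$ are likely to be coprime in $\F[s]$ for $w=x-c$. This is clear if
$P$ or $Q$ is constant. Otherwise consider the homogenizations $s^{\deg P}P(c+w/s)$ and
$s^{\deg Q}Q(c+w/s)$. They are coprime, and their leading coefficients in $s$ are the constants
$P(c)$ and $Q(c)$. Their resultant in $s$ is a nonzero polynomial in $w$ of degree at most
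$2D^2$. Where it does not vanish, $P(c+sw)$ and $Q(c+sw)$ have no common nonzero root, and $s=0$
is not a root of either.

For $s=1,\dots,2D+1$ the polynomial $Q(c+s(x-c))$ in $x$ is nonzero. So, except with probability
$O(D^2/p)$, none of these points is a pole and (F4) gives $Q(c+sw)$ up to a constant. Divide its
value at $s=1$ by its value at $s=0$.
\end{proof}

The next lemma says that each unknown coefficient costs one probe. Kaltofen and Yang \cite{KY16}
proved a statement of this kind for random points. We need points in a geometric progression,
which make the system fast to solve. The determinant below is a multivariate form of the folded
Wronskian of \cite{GK}.

\begin{lemma}\label{lem:solve}
Let $A,B$ be nonzero coprime polynomials of degree at most $D$. Mark $r$ of their terms, leaving
at least one term of $A$ or $B$ unmarked. Let $\xi_j=\beta\eta^j$ for $0\le j<r$, with
$\beta,\eta$ random. Except with probability $O(Dr^2/p)$, no $B(\xi_j)$ vanishes and the
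following holds.

Suppose $A=A_0+A_1$ and $B=B_0+B_1$, where $A_1$ and $B_1$ contain only marked monomials of $A$
and $B$ respectively. Then $A_1$ and $B_1$ are determined by the values of $A/B$, $A_0$ and $B_0$
at the $\xi_j$. Given the marked monomials at $\beta$ and $\eta$, they can be computed in
expected $\Ot(r^2)$ operations.
\end{lemma}

\begin{proof}
With $f_j=A(\xi_j)/B(\xi_j)$, the $r$ coefficients of $A_1$ and $B_1$ satisfy
\begin{equation}\label{eq:system}
 A_1(\xi_j)-f_jB_1(\xi_j)=f_jB_0(\xi_j)-A_0(\xi_j),\qquad 0\le j<r.
\end{equation}
Multiply row $j$ by $B(\xi_j)$. The matrix becomes $(\varphi_l(\xi_j))$, where the $\varphi_l$
are the polynomials $x^eB$ for the marked monomials of $A$ and $-x^eA$ for those of $B$.

The $\varphi_l$ are linearly independent. Indeed, a relation has the form $A'B=AB'$, where $A'$
and $B'$ contain only marked monomials. Since $A$ divides $A'$ and $\deg A'\le\deg A$, the pair
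$(A',B')$ is a constant multiple of $(A,B)$. The unmarked term forces the constant to be zero.

After invertible column operations we may therefore assume that the $\varphi_l$ are monic with
distinct lexicographic leading monomials $M_l$. Regard $\det(\varphi_l(\beta\eta^j))$ as a
polynomial in $\beta$ and expand it by multilinearity. The monomial $\prod_lM_l(\beta)$ arises
only from the leading terms. Its coefficient is the Vandermonde determinant $\det(M_l(\eta)^j)$,
a nonzero polynomial in $\eta$. Thus the determinant is a nonzero polynomial in $(\beta,\eta)$ of
degree at most $\sum_{j<r}2D(j+1)=Dr(r+1)$. Also, each $B(\xi_j)$ vanishes with probability at
most $D/(p-1)$. This proves the probability bound.

By (F1), a product of the matrix of \eqref{eq:system} with a vector costs $\Ot(r)$ operations.
Now apply (F5).
\end{proof}

If all $s$ coefficients of $A$ and $B$ are unknown, we set one of them to $1$ and mark the
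others. Then $s-1$ probes give $(A,B)$ up to a common factor, which one known nonzero value of
$B$ determines. We call this \emph{solving up to scale}.

\subsection{Details of the algorithm}
\label{sec:details}

The algorithm has two integer parameters $L,R$ and a real parameter $\delta$, with
\[
 \max(3,\sqrt D)\le L\le R,\qquad 0<\delta\le1.
\]
Here $L$ is the threshold for the skeleton, and $R$ bounds the size of the systems
\eqref{eq:system}.

\paragraph{Step 1: a small skeleton.}
Run the balanced Zippel method up to the first $k$ with $t_k\ge L$. If it reaches stage $n$, we
are done. Otherwise put $K=t_k$ and $t=t_{k-1}$, so that
\begin{equation}\label{eq:sizes}
 t<L\le K\le(D+1)L.
\end{equation}
Write $x=(u,z,v)$ with $u=(x_1,\dots,x_{k-1})$, $z=x_k$ and $v=(x_{k+1},\dots,x_n)$. Then
\[
 P=\sum_{\gamma\in\Gamma_P}g_\gamma(v)\,u^{\alpha_\gamma}z^{\ell_\gamma},\qquad
 Q=\sum_{\gamma\in\Gamma_Q}g_\gamma(v)\,u^{\alpha_\gamma}z^{\ell_\gamma},
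\]
where $\Gamma_P$ and $\Gamma_Q$ are disjoint index sets with $K$ elements in total, and the
exponents $\alpha_\gamma,\ell_\gamma$ are known. We call the unknown polynomials $g_\gamma$
\emph{blocks}. If $g_\gamma$ has $\tau_\gamma$ terms, then $\sum_\gamma\tau_\gamma=T$. We keep
the normalization $Q(c)=1$.

\paragraph{Step 2: decoding the blocks.}
Choose new random $b_u,b_z,b_v,y_u,y_z$. Put $y_v=(\omega^{\kappa_{k+1}},\dots,\omega^{\kappa_n})$
with $\kappa_{k+1}=1$ and $\kappa_{j+1}=(D_j+1)\kappa_j$, and define
\[
 u_a=b_uy_u^a,\qquad z_j=b_zy_z^j,\qquad v_i=b_vy_v^i.
\]
The sequence $g_\gamma(v_i)$ is a power sum with $\tau_\gamma$ terms, and by (A) its nodes are
distinct. Let
\[
 m_0=I_0=0,\qquad m_h=\lfloor(1+\delta)m_{h-1}\rfloor+1,\qquad I_h=2m_h+1\quad(h\ge1).
\]
Initially every block is \emph{active}. While active blocks remain, phase $h=1,2,\dots$ does the
following.
\begin{itemize}
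\item For each $I_{h-1}\le i<I_h$, compute $g_\gamma(v_i)$ for all active blocks by Step~3.
\item Apply (F3) to the first $I_h$ values of each active block. If the recurrence has order at
most $m_h$, compute the nodes and weights by (F3) and (F2), and declare the block
\emph{finished}.
\end{itemize}
At the end, the mixed-radix digits of $\log_\omega\nu$ give the exponent $e$ belonging to a node
$\nu$. The coefficient is its weight divided by $b_v^e$.

\paragraph{Step 3: sampling the active blocks at $v_i$.}
Let $r$ be the number of active blocks. Let $P^\circ$ and $Q^\circ$ be the parts of $P$ and $Q$
formed by the finished blocks. Their values are computed once per phase, as described in
Lemma~\ref{lem:known} below.

\emph{Case $r\le R$.} We apply Lemma~\ref{lem:solve} to $P(u,z,v_i)$ and $Q(u,z,v_i)$ at the
points $(u_a,z_a)$, $a=0,1,\dots$. If $r<K$, we mark the active blocks and use
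$(P^\circ,Q^\circ)$ as the known part. If $r=K$, we solve up to scale and obtain
$Q(u_0,z_0,v_i)$ from Lemma~\ref{lem:restrict}(ii).

\emph{Case $r>R$.} A single system would be too slow, so we split it along lines in the
$z$-direction. First obtain $Q(u_0,z_0,v_i)$ from Lemma~\ref{lem:restrict}(ii). Then solve up to
scale for $P(u,z_0,v_i)$ and $Q(u,z_0,v_i)$, which have $t$ terms, at the points $u_a$. We now
know $Q(u_a,z_0,v_i)$ for all $a<L$.

A \emph{slice} $\sigma$ consists of all blocks of $P$, or all blocks of $Q$, with a given power
of $z$. Only nonempty slices are considered. On line $a$, that is, at the points $(u_a,z,v_i)$,
the coefficient belonging to $\sigma$ is
\[
 \sum_{\gamma\in\sigma}g_\gamma(v_i)\,u_a^{\alpha_\gamma}=V_\sigma(a)+V^\circ_\sigma(a),
\]
where $V_\sigma$ collects the active blocks and $V_\sigma^\circ$ the finished ones. If $\sigma$
has $r_\sigma$ active blocks, then $V_\sigma$ is a power sum in $a$ with $r_\sigma\le t<L$ known
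nodes $y_u^{\alpha_\gamma}$. Call $\sigma$ \emph{open} on line $a$ if $a<r_\sigma$, and let $s_a$
be the number of open slices. Then
\begin{equation}\label{eq:count}
 \sum_as_a=\sum_\sigma r_\sigma=r.
\end{equation}
For $a=0,1,\dots$, as long as $s_a>0$, we find $V_\sigma(a)$ for all open slices from probes at
$z=z_0,z_1,\dots$ on line $a$, in one of three ways.
\begin{enumerate}
\item If $s_a>R$, interpolate on the line by (F4), fix the scale with $Q(u_a,z_0,v_i)$, and
subtract $V_\sigma^\circ(a)$.
\item If $s_a\le R$ and every slice is open, do the same, but solve up to scale in place of (F4).
\item Otherwise apply Lemma~\ref{lem:solve} with the open slices marked. The known part consists
of $(P^\circ,Q^\circ)$ and of the active blocks in the slices that are not open.
\end{enumerate}
After line $a$, each slice with $r_\sigma=a+1$ has $r_\sigma$ known values, and (F2) yields
$g_\gamma(v_i)$ for its active blocks. These values are therefore available when item~3 needs
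them on later lines. After the last line, all active blocks have been sampled.

\section{Cost Evaluation and Analysis}
\label{sec:eval}

\subsection{Conditions for a Correct Run}

Call a run \emph{correct} if Step~1 finds the true skeletons, every call in Steps~1 and~3 returns
the true values, and every block is finished in the first phase with $m_h\ge\tau_\gamma$. By (F2)
and (F3), a correct run returns $P$ and $Q$.

In a correct run, a block that is active in phase $h$ has $m_{h-1}\le\tau_\gamma-1$. Hence
$m_h\le(1+\delta)\tau_\gamma$ and $I_h\le2(1+\delta)\tau_\gamma+1\le5\tau_\gamma$. If $r(i)$ is
the number of blocks sampled at $v_i$, and $r$ is the number of active blocks in phase $h$, it
follows that
\begin{equation}\label{eq:samples}
 \sum_ir(i)\le2(1+\delta)T+K\le5T,\qquad rI_h\le5T.
\end{equation}
Since $m_h\ge(1+\delta)m_{h-1}$ and $m_1=1$, there are $O(\delta^{-1}\log T)$ phases.

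\begin{lemma}\label{lem:prob}
The run is correct except with probability
$O\bigl(DT\,(nD+nL+DL+R+1/\delta)/p\bigr)$.
\end{lemma}

\begin{proof}
The list of calls in a correct run, with their marked terms, depends only on the monomials of $P$
and $Q$ and not on the random choices. We take a union bound over this fixed list. Note that each
point $(u_a,z_j,v_i)$ is uniformly distributed and independent of $c$.

\emph{Step 1.} Stage $j$ succeeds if no skeleton coefficient vanishes at $c$, the restrictions to
its $t_{j-1}$ lines are coprime, no pole is met, and distinct skeleton monomials have distinct
values at $\eta$. By Lemma~\ref{lem:restrict}(i) this fails with probability
$O((t_{j-1}D^2+t_{j-1}^2D)/p)$. As $t_{j-1}\le\min(T,L)$, the total is $O(nDT(D+L)/p)$.

\emph{Restrictions in Step 3.} There are at most $5T$ indices $i$. For each we apply
Lemma~\ref{lem:restrict}(i) to $v=v_i$ and to $(z,v)=(z_0,v_i)$. By \eqref{eq:sizes} this
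contributes $O(D^2T(L+n)/p)$. By \eqref{eq:count} and \eqref{eq:samples} there are at most $5T$
lines in the $z$-direction and at most $5T$ calls of Lemma~\ref{lem:restrict}(ii). Each
contributes $O(D^2/p)$, including the chance of a pole at one of its points.

\emph{Calls of Lemma~\ref{lem:solve}.} In every call, the progression runs in the free variables
and is independent of the values given to the other variables. So the lemma applies after
conditioning on a good restriction. The sizes are at most $R$, and they sum to at most $2r(i)$
for each $i$. The contribution is $O(DRT/p)$.

\emph{Distinct nodes.} Distinct monomials $u^{\alpha_\gamma}$ must have distinct values at $y_u$,
and $z_0,\dots,z_{2D}$ must be distinct. This contributes $O((DLT+D^2)/p)$.

\emph{Early termination} (compare \cite{KLe}). Let $S_i=g_\gamma(v_i)$ and $m=m_h<\tau_\gamma$.
A recurrence of order at most $m$ for $S_0,\dots,S_{2m}$ makes the matrix
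$(S_{i+j})_{0\le i,j\le m}$ singular. In the notation of \eqref{eq:ps}, the Cauchy--Binet formula
gives its determinant as
\[
 \sum_{|J|=m+1}\ \prod_{l\in J}w_l\prod_{\substack{l,l'\in J\\ l<l'}}(\nu_l-\nu_{l'})^2.
\]
Each $w_l$ is a nonzero multiple of a monomial in $b_v$, and these monomials are distinct. The
set $J$ of the $m+1$ lexicographically largest ones gives a product that no other $J$ gives. So
the determinant is a nonzero polynomial in $b_v$ of degree at most $(m+1)D$. The geometric growth
of $m_h$ gives $\sum_{h\ge1:\,m_h<\tau_\gamma}(m_h+1)\le4\tau_\gamma/\delta$. Summing over the
blocks yields $O(DT/(\delta p))$.
\end{proof}

\subsection{Resulting Bounds}

The next two lemmas concern a correct run. We leave out the $\Ot(n)$ operations needed to form
each probe point, and the $\Ot(nT)$ operations needed to evaluate the skeleton monomials once and
to write the output.

\begin{lemma}\label{lem:sample}
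With $r$ active blocks, Step~3 takes at most $\mu r$ probes, where
\[
 \mu=\max\Bigl(1,\frac{3D}R\Bigr)+\frac{2D}L+\frac LR.
\]
Given the values of $P^\circ$, $Q^\circ$ and $V_\sigma^\circ$ that it uses, it takes expected
$\Ot(rR)$ operations.
\end{lemma}

\begin{proof}
Let $r\le R$. If $r<K$, there are $r$ probes. If $r=K$, there are $r+2D\le(1+2D/L)r$ probes,
because $K\ge L$. The system costs $\Ot(r^2)$. The normalizing line occurs only when $r=K$, and
then $D\le L^2\le rR$.

Let $r>R$. The preparation takes $(2D+1)+(t-1)\le(2D/L+L/R)r$ probes. Line $a$ takes at most
$s_a$ probes if $s_a\le R$, and $2D+1\le(3D/R)s_a$ probes otherwise. With \eqref{eq:count}, the
total is at most $\mu r$.

In this case the systems have sizes at most $R$ that sum to at most $2r$, so they cost $\Ot(rR)$.
There are at most $1+r/R$ calls of (F4), each of cost $\Ot(D)$, and $D\le R^2$. On each of fewer
than $L$ lines, item~3 evaluates at most $r$ active blocks at no more than $R$ points $z_j$. By
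(F1) this costs $\Ot(L(r+R))=\Ot(rR)$ in total. The calls of (F2) cost $\Ot(r)$.
\end{proof}

The finished blocks may contain almost all $T$ terms, so evaluating them separately at every
probe would bring back a quadratic cost. The product structure of the points avoids this.

\begin{lemma}\label{lem:known}
All values of $P^\circ$, $Q^\circ$ and $V_\sigma^\circ$ used in one phase can be computed from
the weights and nodes of the finished blocks in $\Ot(RT)$ operations.
\end{lemma}

\begin{proof}
Write $I=I_h$, so that $rI\le5T$ by \eqref{eq:samples}. Every evaluation below is an instance
of~(F1).

Let $r\le R$. For each $a<r$, the values $P^\circ(u_a,z_a,v_i)$ form a power sum in $i$ with at
most $T$ terms, and the same holds for $Q^\circ$. The cost is $\Ot(r(T+I))=\Ot(RT)$.

Let $r>R$. For fixed $a<L$, the values $V^\circ_\sigma(a)$ of the open slices form $s_a$ power
sums in $i$, with at most $T$ terms in total. The cost is
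$\sum_a\Ot(T+s_aI)=\Ot(LT+rI)=\Ot(RT)$.

It remains to evaluate $P^\circ$ and $Q^\circ$ at $(u_a,z_j,v_i)$ for $a<L$, $j<R$ and $i<I$. Fix
$j$, substitute $z=z_j$, and group the terms of each polynomial by their monomial in $u$. This
gives at most $t<L$ power sums in $i$, with at most $T$ terms in total. They are evaluated in
$\Ot(T+LI)$ operations. For each $i$, the results give the weights of two power sums in $a$ with
fewer than $L$ terms, which are evaluated in $\Ot(L)$ operations. Since $LI\le rI\le5T$, each $j$
costs $\Ot(T)$.
\end{proof}

\begin{theorem}\label{thm:main}
Assume \textup{(A)}, and let $0<\eps\le1$ and $1\le\lambda\le\sqrt D$. Without knowing $T$, one
can reconstruct $P$ and $Q$ within each of the following bounds.
\begin{itemize}
\item[\textup{(a)}] At most $(2+\eps)T+O(nD^2/\eps)$ probes and expected $\Ot(DT/\eps^3)$
operations.
\item[\textup{(b)}] $O(\lambda T+nD^2/\lambda)$ probes and expected $\Ot(DT/\lambda)$ operations.
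\item[\textup{(c)}] At most $(1+\eps)N+O(nD^2/\eps)$ probes and expected $\Ot(DN/\eps^3)$
operations, if one is given lists of total length $N$ that contain the monomials of $P$ and of
$Q$.
\end{itemize}
In addition, $\Ot(n)$ operations are used per probe in these bounds, and \textup{(a)} and
\textup{(b)} use at most $T$ discrete logarithms. The answer is right and the bounds hold except
with probability
\[
 O\bigl((n+D)D^2T/(\eps^2p)\bigr),
\]
where $\eps=1$ in \textup{(b)} and $T$ is replaced by $N$ in \textup{(c)}.
\end{theorem}

\begin{proof}
Step~1 takes $O(nDL)$ probes and $\Ot(n)$ operations per probe. By Lemma~\ref{lem:sample} and
\eqref{eq:samples}, the total number of probes is at most
\begin{equation}\label{eq:total}
 \mu\bigl(2(1+\delta)T+K\bigr)+O(nDL).
\end{equation}
A phase costs $\Ot(I_hrR)$ for sampling, $\Ot(RT)$ for the finished blocks, and $\Ot(rI_h)$ for
decoding. By \eqref{eq:samples} this is $\Ot(RT)$. All phases together cost $\Ot(RT/\delta)$.

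(a) Put $q=\lceil8/\eps\rceil$, $\delta=1/q$, $L=2Dq$ and $R=2Dq^2$. Then $\mu=1+2/q$ and
\[
 2\mu(1+\delta)=2+\frac6q+\frac4{q^2}\le2+\eps.
\]
By \eqref{eq:sizes}, $K=O(D^2/\eps)$. Finally, $R/\delta=O(D/\eps^3)$.

(b) Put $\delta=1$ and $L=R=\max(3,\lceil D/\lambda\rceil)$. This is at least $\sqrt D$, as
required. We have $\mu\le6\lambda$ and $K\le T$, so \eqref{eq:total} gives the claim.

(c) Use the parameters of (a). The lists give $N_\gamma\ge\tau_\gamma$ distinct candidate nodes
for block $\gamma$, with $\sum_\gamma N_\gamma\le N$. Take $I_h=m_h$, and finish a block by (F2)
in the first phase with $m_h\ge N_\gamma$. The bounds \eqref{eq:samples} become
$\sum_ir(i)\le(1+\delta)N$ and $rI_h\le2N$. The lemmas then hold with $N$ in place of $T$, and
$\mu(1+\delta)\le1+\eps$.

In each case the probability follows by substituting the parameters into Lemma~\ref{lem:prob}.
\end{proof}

For $T\ge nD$, part (b) with $\lambda=\sqrt D$ gives $O(\sqrt D\,T)$ probes and
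$\Ot(n\sqrt D\,T)$ operations in all, apart from the logarithms. Part (c) covers the second and
later primes of a modular computation, when the monomials are already known.

Assumption (A) can be dropped at the price of further passes.

\begin{proposition}\label{prop:primes}
Suppose that the variables are split into $\rho$ groups, each of which satisfies \textup{(A)}.
Then $f$ can be reconstructed with at most $(2+\eps)T+\rho(1+\eps)T+O(nD^2/\eps)$ probes and
$\rho T$ discrete logarithms. The other bounds of Theorem~\ref{thm:main}\textup{(a)}, and those
of \textup{(b)}, grow by a factor $O(\rho)$, and $O(DT^2/p)$ is added to the error probability.
With $\rho=n$, neither a generator nor discrete logarithms are needed.
\end{proposition}

\begin{proof}
Choose $y_v$ at random. The nodes within each block are distinct except with probability
$O(DT^2/p)$. The phases use only weights and nodes, never the exponents of $v$. So one pass finds
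the node $y_v^e$ and the weight $Cb_v^e$ of every term $Cv^e$ of every block.

For each group, let $\theta$ have the mixed-radix powers of $\omega$ in the coordinates of $v$
that belong to this group, and $1$ elsewhere. Repeat Step~2 with the known nodes, as in (c), and
with $b_v\theta$ in place of $b_v$. This point is again uniformly distributed, so
Lemma~\ref{lem:prob} applies. Each weight is multiplied by $\theta^e$, whose logarithm gives the
exponents in the group. If the groups are single variables, any element of order greater than
$D$ can replace $\omega$, and a table of $D+1$ powers replaces the logarithms.
\end{proof}

\begin{proposition}\label{prop:lower}
Let $Q=1$, and let $P$ have $T-1$ prescribed monomials with random coefficients. Any algorithm
that makes at most $T-2$ probes recovers $f$ with probability less than $3/(p-1)$.
\end{proposition}

\begin{proof}
Fix the random choices of the algorithm. It then has at most $p^{T-2}$ possible outputs, while
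there are $(p-1)^{T-1}$ equally likely functions. Since $p>T$, the ratio is less than $3/(p-1)$.
\end{proof}

Thus the leading term of the probe count is optimal within a factor $2+\eps$ in (a), and within a
factor $1+\eps$ in (c). Table~\ref{tab:cmp} compares the bounds with earlier ones.

\begin{table}[ht]
\centering
\caption{Worst-case bounds for fixed $\eps$. Terms independent of $T$, discrete logarithms and
$\Ot(n)$ operations per probe are omitted.}
\label{tab:cmp}
\medskip
\begin{tabular}{|l|c|c|}
\hline
\textbf{Method} & \textbf{Probes} & \textbf{Operations}\\
\hline
Balanced Zippel on CPU or GPU \cite{SZ,SRV} & $O(nDT)$ & quadratic in $T$\\
Balanced Zippel with fast arithmetic \cite{KLa,BLS} & $O(nDT)$ & $\Ot(nDT)$\\
Van der Hoeven and Lecerf \cite{HL} & $O(DT)$ & $\Ot(DT)$\\
Theorem~\ref{thm:main}(a) & $(2+\eps)T$ & $\Ot(DT)$\\
Theorem~\ref{thm:main}(b), $\lambda=\sqrt D$ & $O(\sqrt D\,T)$ & $\Ot(\sqrt D\,T)$\\
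\hline
Known monomials, one linear system \cite{KY16} & $T+O(1)$ & at least quadratic in $T$\\
Known monomials, Theorem~\ref{thm:main}(c) & $(1+\eps)T$ & $\Ot(DT)$\\
\hline
\end{tabular}
\end{table}

The algorithm also keeps the kind of parallelism exploited in \cite{SRV}. All probe points of a
phase are known when the phase starts, so the probes are requested in $n+O(\delta^{-1}\log T)$
batches. Within a phase, the calls of Step~3 are independent of one another and solve systems of
the same sizes.

\section*{Conclusion}

A sparse rational function over a suitable prime field can be reconstructed from about two probes
per term, and from about one probe per term once its monomials are known, in time quasi-linear in
the number of terms. With more probes, the degree factor in the running time drops from $D$ to
$\sqrt D$.

These are worst-case bounds for a single function, and they improve on $O(DT)$ when $T$ is large
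compared with $nD$. For dense functions, or when the denominator can be guessed, existing methods
already use few probes. Only an implementation can show the gain on actual reduction tables,
where many coefficients share each probe. We do not know whether $O(T)$ probes and $\Ot(nT)$
operations, up to additive terms polynomial in $n$ and $D$, can be achieved together.

\end{document}
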